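\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}_g}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\as}{\mathrm{as}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Sharp bounds for Bergman spaces]{Sharp dimension bounds for $L^p$ Bergman spaces on complex submanifolds in $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected closed complex submanifold in $\C^N$ of dimension $n>1$, and let $L$ be a Hermitian line bundle over $M$ whose curvature has trace at most $\alpha/|z|^2$ near infinity. Chen and Xiong proved that the $L^p$ Bergman space of $L$ is finite-dimensional for $p<2n(n-1)/\alpha$. We determine the largest possible dimension of this space for every $0<p<\infty$ and every degree of $M$, finite or infinite. For $p\le 2n(n-1)/\alpha$ the space is zero. For every larger $p$ it can be infinite-dimensional, already on the hypersurface $z_{n+1}=\cos z_1$, while on affine-algebraic manifolds it satisfies an explicit sharp bound. Vanishing theorems with optimal constants are also obtained for $L^p$ plurigenera.

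\bigskip
\noindent{\sc Mathematics Subject Classification} (2020): 32A36, 32L20, 32Q15, 32Q28

\smallskip
\noindent{\sc Keywords}: $L^p$ Bergman space, vanishing theorem, monotonicity formula, degree, plurigenus.
\end{abstract}
\maketitle

\section{Introduction}

A closed complex submanifold of $\C^N$ is both a Stein manifold and a minimal submanifold, so its holomorphic objects can be studied with tools from minimal surface theory. Throughout the paper, $M$ is a connected closed complex submanifold in $\C^N$ of dimension $n>1$, and $g$ is the induced metric. We put $\rho=|z|$ on $M$, assume $0\notin M$, and write $M(r)=\{\rho<r\}$. The symbols $\le_\as$ and $\ge_\as$ denote inequalities valid outside a compact subset of $M$.

Let $(L,h)$ be a holomorphic line bundle over $M$ with a $C^2$ Hermitian metric, locally $h=e^{-\varphi}$, and let $\Theta_h=\ddbar\varphi$ be its curvature. We set $\omega=\ddbar\rho^2$ and normalize the trace by $\Tr(\omega)=n$. For $0<p<\infty$, the $L^p$ Bergman space is
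$$
H^0_{L^p}(M,L)=\Big\{s\in H^0(M,L):\int_M|s|_h^p\,dV<\infty\Big\}.
$$
We are concerned with the following question.

\begin{problem}\label{prob:main}
How large can $H^0_{L^p}(M,L)$ be if, for a given $\alpha>0$,
\begin{equation}\label{eq:trace}
\Tr(\Theta_h)\le_\as\alpha/\rho^2\ ?
\end{equation}
\end{problem}

The main theorem of Chen and Xiong \cite[Theorem 1.1]{CX} says that the dimension is finite for $p<2n(n-1)/\alpha$, and that it is zero for these $p$ if the inequality in \eqref{eq:trace} holds at every point of $M$. We know of no later improvement. Related vanishing and finiteness theorems on complete manifolds can be found in \cite{Ni98,PRS}. Sharp dimension estimates for holomorphic functions or sections of polynomial growth are known on K\"ahler manifolds with nonnegative curvature \cite{Ni04,Liu,Wang}, but those curvature hypotheses hold on $M$ only if $M$ is an affine subspace.

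Our answer to Problem \ref{prob:main} involves one invariant of $M$. Put $c_m=\pi^m/m!$.

\begin{definition}
For an effective analytic cycle $Z$ of pure dimension $m\ge1$ in $\C^N$, set
$$
\theta_Z(r)=\frac{\mathrm{vol}(Z\cap\{|z|<r\})}{c_mr^{2m}},\qquad \deg Z=\lim_{r\to\infty}\theta_Z(r),
$$
where the volume is counted with multiplicities.
\end{definition}

The function $\theta_Z$ is nondecreasing by a theorem of Lelong. By Stoll's theorem \cite{Stoll} it is bounded exactly when $Z$ is algebraic, and then $\deg Z$ is the degree of the projective closure (see also \cite{Chirka}). Thus $\deg M\in\{1,2,\dots,\infty\}$. We agree that $1/\infty=0$.

\begin{theorem}\label{th:main}
Suppose \eqref{eq:trace} holds, or more generally
\begin{equation}\label{eq:integral}
\int_M\big(\Tr(\Theta_h)-\alpha/\rho^2\big)^+\rho^{2-2n}\,dV<\infty .
\end{equation}
Let $0<p<\infty$, $\delta=\deg M$ and $\gamma=\frac{\alpha}{n-1}-\frac{2n}p$. Then
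\begin{equation}\label{eq:main}
\dim_\C H^0_{L^p}(M,L)\le\#\Big\{\nu\in\mathbb Z_{\ge0}^n:\ \frac{\nu_1}{\delta}+\nu_2+\dots+\nu_n<\gamma\Big\},
\end{equation}
and this bound is attained for all $n,\alpha,p$ and all $\delta\le\infty$. More precisely:
\begin{enumerate}
\item If $p\le\frac{2n(n-1)}{\alpha}$, then $H^0_{L^p}(M,L)=\{0\}$.
\item If $p>\frac{2n(n-1)}{\alpha}$ and $\delta<\infty$, write $\lceil\delta\gamma\rceil=a\delta+b$ with integers $a\ge0$ and $0\le b<\delta$. Then
$$
\dim_\C H^0_{L^p}(M,L)\le\delta\binom{n+a-1}{n}+b\binom{n+a-1}{n-1}.
$$
Equality holds for a smooth metric satisfying \eqref{eq:trace} on the trivial bundle over the hypersurface $\{z_{n+1}=z_1^\delta+1\}\subset\C^{n+1}$.
\item If $p>\frac{2n(n-1)}{\alpha}$, then the trivial bundle over $M=\{z_{n+1}=\cos z_1\}\subset\C^{n+1}$ has a smooth metric with $\Tr(\Theta_h)\le\alpha/\rho^2$ everywhere and $\dim_\C H^0_{L^p}(M,L)=\infty$.
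\end{enumerate}
\end{theorem}

\begin{remark}
By (1), the spaces shown to be finite-dimensional in \cite[Theorem 1.1]{CX} are all zero, and so is the space at the endpoint. The flat example in \cite{CX} shows that vanishing fails beyond the endpoint, but its Bergman spaces have finite dimension. Part (3) shows that finiteness fails at the same exponent, and (2) shows that it can fail only on transcendental manifolds.
\end{remark}

Part (1) is a special case of an exact criterion for radial curvature bounds.

\begin{theorem}\label{th:radial}
Let $k:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, and set
$$
\Phi(r)=4\int_0^r t^{1-2n}\int_0^t\xi^{2n-1}k(\xi)\,d\xi\,dt .
$$
For $0<p<\infty$ the following are equivalent:
\begin{enumerate}
\item $\int_0^\infty e^{-p\Phi(r)/2}\,r^{2n-1}dr=\infty$;
\item $H^0_{L^p}(M,L)=\{0\}$ for every $M$ of dimension $n$ and every $(L,h)$ with
\begin{equation}\label{eq:radial}
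\int_M\big(\Tr(\Theta_h)-k(\rho)\big)^+\rho^{2-2n}\,dV<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
If $k(r)=\frac{2(n-1)}{p\,r^2}\big(n+\frac{c}{\log r}\big)$ for large $r$, then $p\Phi(r)/2=2n\log r+2c\log\log r+O(1)$. Hence vanishing holds precisely for $c\le1/2$.
\end{example}

If the whole curvature form is bounded by $\alpha\,\omega/\rho^2$, taking traces gives vanishing for $p\le 2(n-1)/\alpha$. The correct range is larger.

\begin{theorem}\label{th:form}
Let $\alpha>0$.
\begin{enumerate}
\item If $\Theta_h\le_\as\alpha\,\omega/\rho^2$ and $p\le2n/\alpha$, then $H^0_{L^p}(M,L)=\{0\}$.
\item There is an $M$ biholomorphic to $\C^n$ such that the metric $h=\rho^{-2\alpha}$ on the trivial bundle satisfies $\Theta_h\le\alpha\,\omega/\rho^2$ and $\dim_\C H^0_{L^p}(M,L)=\infty$ for all $p>2n/\alpha$.
\end{enumerate}
\end{theorem}

Following \cite{CX}, let $P_{m,L^p}(M)=\dim_\C H^0_{L^p}(M,K_M^{\otimes m})$, where $K_M$ carries the metric induced by $g$. We write $\mathrm{Ric}_g=-\ddbar\log\det(g_{j\bar k})$ and $\mathrm{Scal}_g=\Tr(\mathrm{Ric}_g)$.

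\begin{corollary}\label{cor:pluri}
Let $\alpha>0$ and $m\ge1$. Then $P_{m,L^p}(M)=0$ in each of the following cases:
\begin{enumerate}
\item $\mathrm{Scal}_g\ge_\as-\alpha/\rho^2$ and $mp\alpha\le2n(n-1)$;
\item $\mathrm{Ric}_g\ge_\as-\alpha\,\omega/\rho^2$ and $mp\alpha\le2n$.
\end{enumerate}
If either of the constants $2n(n-1)$ and $2n$ is increased, then even the conclusion $P_{m,L^p}(M)<\infty$ becomes false for some $M$, $\alpha$ and $p$.
\end{corollary}

\begin{remark}
In \cite[\S\,7]{CX}, finiteness of $P_{m,L^2}(M)$ is deduced from the Ricci bound with $\alpha<(n-1)/m$, and the optimality of this range is left open. By (2) it is not optimal, since $P_{m,L^2}(M)=0$ for all $\alpha\le n/m$.
\end{remark}

The proof in \cite{CX} combines Hardy and Caccioppoli inequalities with a compactness argument. We use instead the monotonicity formula for minimal submanifolds, after correcting $h$ by a solution of a Poisson equation. Such corrections are familiar from work of Ni \cite{Ni98} and Ni--Shi--Tam \cite{NST}. On algebraic manifolds the same formula bounds the degree of the zero divisor of an $L^p$ section, in the spirit of Nevanlinna theory (compare \cite{CG}).

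One borderline question is not decided here.

\begin{problem}
Let $k$ be as in the example above, with $c>1/2$. For which $c$ does $\Tr(\Theta_h)\le_\as k(\rho)$ force $\dim_\C H^0_{L^p}(M,L)<\infty$?
\end{problem}

\section{Preliminaries}

\subsection{The monotonicity formula}
Put $\Box u=\Tr(\ddbar u)=\frac14\Delta u$ and $\eta=1-|\nabla\rho|^2\in[0,1]$. From $\Delta\rho^2=4n$ we get, for every $C^2$ function $\Phi$ of one variable,
\begin{equation}\label{eq:laplace}
\Delta\Phi(\rho)=\Phi''(\rho)+\frac{2n-1}{\rho}\Phi'(\rho)+\eta\Big(\frac{\Phi'(\rho)}{\rho}-\Phi''(\rho)\Big).
\end{equation}
Two special cases, which also appear in \cite{CX}, are
\begin{equation}\label{eq:special}
\Box\log\rho^2=\frac{n-1+\eta}{\rho^2},\qquad \Box\rho^{2-2n}=-n(n-1)\,\eta\,\rho^{-2n}\le0 .
\end{equation}
For $u\in L^1_{\rm loc}(M)$ let
$$
A_u(r)=r^{-2n}\int_{M(r)}u\,dV .
$$
Since $M$ is minimal, the monotonicity formula \cite[Chapter 1, \S\,3]{CM} gives, for $u\in C^2(M)$ and $0<r_0<r$,
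\begin{equation}\label{eq:mono}
A_u(r)-A_u(r_0)=\int_{M(r)\setminus M(r_0)}\frac{u\,\eta}{\rho^{2n}}\,dV+\frac12\int_{r_0}^r\frac{dt}{t^{2n+1}}\int_{M(t)}(t^2-\rho^2)\,\Delta u\,dV .
\end{equation}

\begin{lemma}\label{lm:sub}
Let $s\not\equiv0$ be a holomorphic section of $L$, let $Z$ be its zero divisor, and let $\sigma_Z$ be the volume measure of $Z$, with multiplicities. Suppose $\phi\in C^2(M)$ and $\Box\phi\ge\Tr(\Theta_h)$. Set $u=\log|s|_h^2+\phi$ and $v=e^{pu/2}$. Then
\begin{enumerate}
\item $\Delta u\,dV\ge4\pi\sigma_Z$ as measures, and \eqref{eq:mono} holds for $u$;
\item $A_v$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (1) follows from the Poincar\'e--Lelong formula. For $\varepsilon>0$, the functions
$$
u_\varepsilon=\log(e^u+\varepsilon),\qquad v_\varepsilon=(e^u+\varepsilon)^{p/2}
$$
are $C^2$ on $M$. They are convex increasing functions of $u$, so they are subharmonic off $Z$, and hence everywhere. As $\varepsilon\to0$ we have $u_\varepsilon\to u$ in $L^1_{\rm loc}$. The positive measures $\Delta u_\varepsilon\,dV$ therefore have locally bounded mass and converge weakly to $\Delta u\,dV$. Since $(t^2-\rho^2)^+$ is continuous with compact support, \eqref{eq:mono} passes to the limit. Finally, \eqref{eq:mono} shows that $A_{v_\varepsilon}$ is nondecreasing, and (2) follows by letting $\varepsilon\to0$.
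\end{proof}

\subsection{A Poisson equation}
The next lemma removes the difference between asymptotic and global curvature bounds.

\begin{lemma}\label{lm:poisson}
Let $W\ge0$ be continuous on $M$ with $\int_MW\rho^{2-2n}dV<\infty$. Then there is a smooth function $\psi\le0$ on $M$ with $\Box\psi\ge W$.
\end{lemma}

\begin{proof}
After enlarging $W$ slightly we may assume that it is smooth. Since $n>1$, \eqref{eq:special} shows that $\rho^{2-2n}$ is a nonconstant positive superharmonic function. Hence $M$ has a minimal positive Green function $G$, which is the increasing limit of the Dirichlet Green functions $G_j$ of an exhaustion (see \cite{Grigoryan}).

Let $K$ be a compact subset of some $M(R)$. Choose $C$ such that
$$
G(x,y)\le C\rho(y)^{2-2n}
$$
for $x\in K$ and $\rho(y)=R$. The maximum principle, applied to each $G_j(x,\cdot)$, extends this bound to $\rho(y)\ge R$. Thus $\psi(x)=-4\int_MG(x,y)W(y)\,dV(y)$ converges locally uniformly and solves $\Box\psi=W$. It is smooth by elliptic regularity.
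\end{proof}

\section{Proofs of Theorem \ref{th:radial}, Theorem \ref{th:main}(1) and Theorem \ref{th:form}(1)}

\begin{proof}[Proof of Theorem \ref{th:radial}]
We have $\Phi''+(2n-1)\Phi'/r=4k$. Since $k$ is nonincreasing, $\Phi'(r)\ge2rk(r)/n$, and so
$$
\Phi'/r-\Phi''=2n\Phi'/r-4k\ge0 .
$$
By \eqref{eq:laplace}, $\Box\Phi(\rho)\ge k(\rho)$ on every $M$.

Assume (1) and \eqref{eq:radial}, and let $s\not\equiv0$ be a holomorphic section of $L$. Take $\psi$ from Lemma \ref{lm:poisson} with $W=(\Tr(\Theta_h)-k(\rho))^+$. Then Lemma \ref{lm:sub} applies to $\phi=\Phi(\rho)+\psi$. Choose $r_0$ with $c:=A_v(r_0)>0$. As $A_v$ is nondecreasing,
\begin{equation}\label{eq:growth}
\int_{M(r)}v\,dV\ge c\,(r^{2n}-r_0^{2n})^+,\qquad 0<r\le\infty .
\end{equation}
The function $w=e^{-p\Phi/2}$ is continuous and nonincreasing, so each set $\{w(\rho)>\lambda\}$ is of the form $M(r)$. We apply \eqref{eq:growth} to these sets and integrate in $\lambda$. Since $\psi\le0$, this gives
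$$
\int_M|s|_h^p\,dV\ge\int_Mv\,w(\rho)\,dV\ge2nc\int_{r_0}^\infty w(r)\,r^{2n-1}dr=\infty .
$$
Thus (2) holds.

Now suppose (1) fails. Let $M=\{(z',1):z'\in\C^n\}$ and give the trivial bundle the metric $h=e^{-\Phi(|z'|)}$. The section $1$ belongs to $H^0_{L^p}(M,L)$. Moreover $\Tr(\Theta_h)=k(|z'|)$, so the integral in \eqref{eq:radial} is at most a constant times
$$
\int_0^\infty\big(k(\sqrt x)-k(\sqrt{x+1})\big)\,dx\le k(0).
$$
Hence (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Take $k(r)=\alpha/\max\{r,1\}^2$. Then \eqref{eq:integral} implies \eqref{eq:radial}, and $\Phi(r)=\frac{2\alpha}{n-1}\log r+O(1)$ as $r\to\infty$. So condition (1) of Theorem \ref{th:radial} holds when $p\alpha\le2n(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:form}(1)]
Put $\tau=\rho^2$ and $\Omega=i\partial\tau\wedge\bar\partial\tau\wedge\omega^{n-2}$. Choose $C>0$ so that $\Theta_h\le(\alpha/\tau+C/\tau^2)\,\omega$ on all of $M$. Suppose $0\ne s\in H^0_{L^p}(M,L)$, and set
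$$
u=\log|s|_h^2+\alpha\log\tau-C/\tau,\qquad v=e^{pu/2},\qquad v_\varepsilon=(e^u+\varepsilon)^{p/2}.
$$
Because $\partial\tau\wedge\Omega=0$, we have, away from the zeros of $s$,
$$
\ddbar u\wedge\Omega=\big[(\alpha/\tau+C/\tau^2)\,\omega-\Theta_h\big]\wedge\Omega\ge0 .
$$
By convexity $\ddbar v_\varepsilon\wedge\Omega\ge0$ there, and by continuity this holds on $M$.

Let $\chi$ be a smooth nonincreasing function on $\mathbb R$ which vanishes near $+\infty$. The form $\chi(\tau)\omega+\chi'(\tau)\,i\partial\tau\wedge\bar\partial\tau$ is the differential of the compactly supported form $i\chi(\tau)\bar\partial\tau$. Stokes' theorem gives
$$
\int_M\chi(\tau)\,\ddbar v_\varepsilon\wedge\omega^{n-1}=-\int_M\chi'(\tau)\,\ddbar v_\varepsilon\wedge\Omega\ge0 .
$$
Approximating $(t^2-\tau)^+$ by such functions, we find $\int_{M(t)}(t^2-\rho^2)\Delta v_\varepsilon\,dV\ge0$ for all $t$. By \eqref{eq:mono}, $A_{v_\varepsilon}$ is nondecreasing, and hence so is $A_v$. But if $p\alpha\le2n$, dominated convergence shows that
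$$
A_v(r)\le r^{p\alpha-2n}\int_{M(r)}|s|_h^p\,(\rho/r)^{p\alpha}\,dV\longrightarrow0\qquad(r\to\infty).
$$
Therefore $v\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}(2)}

In this section $M$ is affine-algebraic of degree $\delta$. We put $\beta=\alpha/(n-1)$ and assume $\gamma=\beta-2n/p>0$. The first lemma is a standard application of curve selection.

\begin{lemma}\label{lm:conical}
There are $C,\kappa>0$ such that $\eta\le C\rho^{-\kappa}$ on $M$.
\end{lemma}

\begin{proof}
The function $\eta$ is continuous and semialgebraic on $M$. By semialgebraic choice there is a semialgebraic curve $r\mapsto x(r)\in M$, defined for large $r$, such that $|x(r)|=r$ and $x(r)$ maximizes $\eta$ on $\{\rho=r\}$. Near infinity, a semialgebraic function of one variable is a convergent Puiseux series in $1/r$ (see \cite{BCR} for these facts). Since $|x(r)|=r$, the leading term of $x(r)$ is $r$ times a unit vector. Hence $|x'(r)|=1+O(r^{-\kappa})$ for some $\kappa>0$. Differentiating $\rho(x(r))=r$ gives $1\le|\nabla\rho|\,|x'(r)|$, so that
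$$
\eta(x(r))\le1-|x'(r)|^{-2}=O(r^{-\kappa}).
$$
As $\eta\le1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:rate}
If $Z$ is an effective algebraic cycle of pure dimension $m\ge1$ in $\C^N$, then
$$
\int_1^\infty\big(\deg Z-\theta_Z(r)\big)\frac{dr}r<\infty .
$$
\end{lemma}

\begin{proof}
Let $\omega_{FS}=\frac1{2\pi}\ddbar\log(1+|z|^2)$. Then $\int_Z\omega_{FS}^m=\deg Z$, and Stokes' theorem gives
$$
\int_{Z\cap\{|z|<r\}}\omega_{FS}^m=\Big(\frac{r^2}{1+r^2}\Big)^m\theta_Z(r)\le\theta_Z(r).
$$
So $\deg Z-\theta_Z(r)\le\int_{Z\cap\{|z|\ge r\}}\omega_{FS}^m$, and the integral in the lemma is at most $\int_Z\log^+|z|\,\omega_{FS}^m$. This is finite, because on a resolution of the projective closure of $Z$ the form $\omega_{FS}$ is smooth and $\log^+|z|$ has at worst logarithmic poles.
\end{proof}

The main step is the following estimate. Its strictness is needed for sharpness when $\delta\gamma$ is an integer.

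\begin{proposition}\label{prop:degree}
Suppose \eqref{eq:integral} holds. Then the zero divisor $Z$ of every nonzero $s\in H^0_{L^p}(M,L)$ is algebraic, and $\deg Z<\delta\gamma$.
\end{proposition}

\begin{proof}
Take $\psi\le0$ from Lemma \ref{lm:poisson} with $W=(\Tr(\Theta_h)-\alpha/\rho^2)^+$. By \eqref{eq:special}, Lemma \ref{lm:sub} applies to
$$
u=\log|s|_h^2+\beta\log\rho^2+\psi .
$$
Write $u^\pm=\max\{\pm u,0\}$. Fix $r_0\ge2$ with $M(r_0)\ne\emptyset$, and let $r\ge r_0$. Constants $C$ below do not depend on $r$.

\smallskip
{\it Step 1: an upper bound for $A_u$.} By dominated convergence,
$$
\int_{M(r)}e^{pu/2}dV\le\int_{M(r)}|s|_h^p\,\rho^{p\beta}dV=\varepsilon(r)\,r^{p\beta},\qquad\text{where }\varepsilon(r)\to0 .
$$
The volume of $M(r)$ is $c_n\theta_M(r)r^{2n}$, and $p\beta-2n=p\gamma$. Jensen's inequality therefore yields
$$
A_u(r)\le2c_n\theta_M(r)\Big[\gamma\log r+\frac1p\log\frac{\varepsilon(r)}{c_n\theta_M(r)}\Big].
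$$
Since $0<\theta_M(r_0)\le\theta_M(r)\le\delta$ and $\gamma>0$, it follows that
\begin{equation}\label{eq:upper}
A_u(r)-2c_n\delta\gamma\log r\longrightarrow-\infty .
\end{equation}
The same argument, with $e^{pu^+/2}\le1+e^{pu/2}$, gives $A_{u^+}(r)\le C\log r$.

\smallskip
{\it Step 2: a lower bound for $A_u$.} By Lemma \ref{lm:sub} and the identity $\pi c_{n-1}=nc_n$,
$$
\int_{M(t)}(t^2-\rho^2)\Delta u\,dV\ge4\pi\int_0^t2\xi\,\sigma_Z(M(\xi))\,d\xi=8nc_n\int_0^t\xi^{2n-1}\theta_Z(\xi)\,d\xi .
$$
We insert this in \eqref{eq:mono} and change the order of integration. The result is
\begin{equation}\label{eq:lower}
A_u(r)\ge A_u(r_0)-E(r)+2c_nT(r),
\end{equation}
where
$$
E(r)=\int_{M(r)\setminus M(r_0)}\frac{u^-\eta}{\rho^{2n}}\,dV,\qquad
T(r)=\int_{r_0}^r\theta_Z(\xi)\Big(1-\frac{\xi^{2n}}{r^{2n}}\Big)\frac{d\xi}{\xi}\ge0 .
$$

We claim that $E$ is bounded. Step 1 and \eqref{eq:lower} give
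$$
A_{u^-}(r)=A_{u^+}(r)-A_u(r)\le C\log r+E(r).
$$
Together with Lemma \ref{lm:conical}, this implies
$$
E(2r)-E(r)\le Cr^{-\kappa}A_{u^-}(2r)\le Cr^{-\kappa}\big(\log r+E(2r)\big).
$$
So the numbers $E_j=1+E(2^jr_0)$ satisfy $(1-Cj2^{-\kappa j})E_{j+1}\le E_j$ for $j\ge1$. As $\sum j2^{-\kappa j}<\infty$, they are bounded. The claim follows because $E$ is nondecreasing.

\smallskip
{\it Step 3: conclusion.} From \eqref{eq:upper}, \eqref{eq:lower} and the claim we obtain
\begin{equation}\label{eq:T}
T(r)-\delta\gamma\log r\longrightarrow-\infty .
\end{equation}
For $r>r_1\ge r_0$ we have $T(r)\ge\theta_Z(r_1)\big(\log(r/r_1)-\frac1{2n}\big)$. Hence $\theta_Z\le\delta\gamma$, and $Z$ is algebraic by Stoll's theorem. Lemma \ref{lm:rate} now gives $T(r)\ge\deg Z\cdot\log r-C$. In view of \eqref{eq:T}, this forces $\deg Z<\delta\gamma$.
\end{proof}

It remains to count sections. We use the classical induction on hyperplane sections (compare \cite{KM}). For an integer $q$, put
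$$
D_n(q)=\#\{\nu\in\mathbb Z_{\ge0}^n:\nu_1+\delta(\nu_2+\dots+\nu_n)\le q\}.
$$

\begin{lemma}\label{lm:count}
Let $X\subset\C^N$ be a connected smooth affine-algebraic variety of dimension $n\ge1$ and degree $\delta$, and let $V$ be a linear space of holomorphic sections of a line bundle over $X$. Suppose that the zero divisor of every nonzero $s\in V$ is algebraic of degree at most $q$, where $q\ge0$. Then $\dim_\C V\le D_n(q)$.
\end{lemma}

\begin{proof}
If $n=1$, the degree is the number of zeros with multiplicity. An element of $V$ is then determined by its $q$-jet at a fixed point, so $\dim V\le q+1=D_1(q)$.

Let $n>1$. By Bertini's theorems, a generic affine hyperplane $\{l=0\}$ meets $X$ transversally in a connected smooth variety $Y$ of degree $\delta$. Let $V_j\subset V$ consist of the sections which vanish to order at least $j$ along $Y$. Then $V_j=\{0\}$ for $j\delta>q$, and the linear map $s\mapsto(s/l^j)|_Y$ on $V_j$ has kernel $V_{j+1}$.

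For $s\in V_j\setminus V_{j+1}$, the divisor of $s/l^j$ has degree at most $q-j\delta$ and has no component in $\{l=0\}$. Its intersection cycle with $\{l=0\}$ is the divisor of $(s/l^j)|_Y$, which thus has degree at most $q-j\delta$ by B\'ezout's theorem. By induction,
\[
\dim V=\sum_{j\ge0}\dim V_j/V_{j+1}\le\sum_{j\ge0}D_{n-1}(q-j\delta)=D_n(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Let $q=\lceil\delta\gamma\rceil-1$, the largest integer less than $\delta\gamma$. Proposition \ref{prop:degree} and Lemma \ref{lm:count} give $\dim_\C H^0_{L^p}(M,L)\le D_n(q)$, which is \eqref{eq:main}. Sorting the indices $\nu$ by $j=\nu_2+\dots+\nu_n$, we find
$$
D_n(q)=\sum_{j=0}^a\binom{n-2+j}{j}\big((a-j)\delta+b\big)=\delta\binom{n+a-1}{n}+b\binom{n+a-1}{n-1}.
$$

For the equality statement let $M=\{z_{n+1}=z_1^\delta+1\}$, and write $\langle\nu\rangle=\nu_1/\delta+\nu_2+\dots+\nu_n$. Only finitely many $\nu$ satisfy $\langle\nu\rangle<\gamma$. So we can choose $0<\beta'<\beta$ such that $\langle\nu\rangle<\beta'-2n/p$ for all of them. Let $h=\rho^{-2\beta'}$. By \eqref{eq:special} and Lemma \ref{lm:conical},
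$$
\Tr(\Theta_h)=\beta'(n-1+\eta)/\rho^2\le_\as\alpha/\rho^2 .
$$
On $M$ we have $|z_1|^\delta\le\rho+1$, and hence $|z_1^{\nu_1}\cdots z_n^{\nu_n}|_h\le C\rho^{\langle\nu\rangle-\beta'}$. Since $M(r)$ has volume $O(r^{2n})$, the monomials with $\langle\nu\rangle<\gamma$ lie in $H^0_{L^p}(M,L)$. They are linearly independent, because $z_1,\dots,z_n$ are global coordinates on $M$.
\end{proof}

\section{Proof of Theorem \ref{th:main}(3)}

Write $M=\{(t,y,f(t)):t\in\C,\ y\in\C^{n-1}\}$ with $f(t)=\cos t$. If $d\lambda$ denotes Lebesgue measure, then
$$
\rho^2=|t|^2+|f|^2+|y|^2,\qquad dV=(1+|f'|^2)\,d\lambda,\qquad
\Box u=\frac{u_{t\bar t}}{1+|f'|^2}+\sum_{j=1}^{n-1}u_{y_j\bar y_j}.
$$
We shall construct $h$ so that every polynomial in $t$ is an $L^p$ section. The idea is to start from the weight $\log\rho^2$ and replace $|t|^2$ by a function $B(t)$ of superpolynomial growth. This function is negligible compared with $|f|^2$ except near the real axis, so the resulting curvature error has finite mass and can be removed by a logarithmic potential.

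Since $p\alpha>2n(n-1)$, we can fix $\mu>0$ and $0<\varepsilon<1$ with
\begin{equation}\label{eq:choice}
p\mu>2n,\qquad \mu\big(n-1+(n+1)\varepsilon\big)\le\alpha .
\end{equation}
Set
$$
\ell=\log(e+|t|^2),\qquad B=\varepsilon^{-1}e^{\ell^2},\qquad S=B+|f|^2+|y|^2 .
$$
As $\ell\ge1$, we have $B\ge e$ and $|t|^2\le\varepsilon B$.

\begin{lemma}\label{lm:potential}
There is a smooth function $\psi$ on $\C$ such that $\psi(t)\le C\log(2+|t|)$ and
$$
\psi_{t\bar t}\ge\frac{B_{t\bar t}}S+\frac{|B_t|^2}{\varepsilon S^2}\qquad\text{for all }(t,y).
$$
\end{lemma}

\begin{proof}
Both $|\ell_t|^2$ and $\ell_{t\bar t}$ are at most $e^{-\ell}$. Hence $|B_t|^2\le4\ell^2e^{-\ell}B^2$ and $B_{t\bar t}\le8\ell^2e^{-\ell}B$. The right-hand side in the lemma is therefore at most the smooth function
$$
R(t)=\frac{12}{\varepsilon}\,\ell^2e^{-\ell}\,\frac{B}{B+|f|^2}.
$$
Let $j\ge1$. On the annulus $2^{j-1}<|t|\le2^j$ we have $\ell^2e^{-\ell}\le Cj^24^{-j}$ and $B\le e^{Cj^2}$. Furthermore $|\cos t|^2\ge\sinh^2(\mathrm{Im}\,t)$, and
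$$
\int_{\mathbb R}\frac{K}{K+\sinh^2x}\,dx\le C\log K\qquad(K\ge e).
$$
So the integral of $R$ over this annulus is at most $Cj^24^{-j}\cdot2^j\cdot j^2=Cj^42^{-j}$. It follows that $\int_\C R(t)\log(2+|t|)\,d\lambda<\infty$. The function
$$
\psi(t)=\frac2\pi\int_\C\log|t-\zeta|\,R(\zeta)\,d\lambda(\zeta)
$$
is thus well defined and smooth, with $\psi_{t\bar t}=R$. Its upper bound comes from the inequality $|t-\zeta|\le(1+|t|)(1+|\zeta|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
Let $h=e^{-\varphi}$ with $\varphi=\mu(\log S-\psi(t))$. We first estimate the curvature. Since $|B_t+f'\bar f|^2\ge(1-\varepsilon)|ff'|^2-\varepsilon^{-1}|B_t|^2$, Lemma \ref{lm:potential} gives
$$
(\log S-\psi)_{t\bar t}=\frac{B_{t\bar t}+|f'|^2}{S}-\frac{|B_t+f'\bar f|^2}{S^2}-\psi_{t\bar t}
\le|f'|^2\,\frac{S-(1-\varepsilon)|f|^2}{S^2}.
$$
Put $x=B/S\in(0,1]$. Then
$$
\Box(\log S-\psi)\le\frac{S-(1-\varepsilon)|f|^2}{S^2}+\frac{n-1}{S}-\frac{|y|^2}{S^2}
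=\frac{n-1}S+\frac{B+\varepsilon|f|^2}{S^2}\le\frac{n-1+x+\varepsilon}{S}.
$$
Also $\rho^2\le S-B+\varepsilon B\le(1-x+\varepsilon)S$. Because $n\ge2$,
$$
(n-1+x+\varepsilon)(1-x+\varepsilon)=n-1-(n-2)x-x^2+n\varepsilon+\varepsilon^2\le n-1+(n+1)\varepsilon .
$$
By \eqref{eq:choice}, $\Tr(\Theta_h)=\Box\varphi\le\alpha/\rho^2$ on all of $M$.

Next write $p\mu/2=n+\kappa$, where $\kappa>0$. We have
$$
\int_{\C^{n-1}}S^{-n-\kappa}d\lambda(y)=C(B+|f|^2)^{-1-\kappa},\qquad 1+|f'|^2\le2+|f|^2\le B+|f|^2 .
$$
Hence, for every integer $j\ge0$,
$$
\int_M|t^j|_h^p\,dV\le C\int_\C|t|^{jp}\,e^{p\mu\psi(t)/2}\,B(t)^{-\kappa}\,d\lambda(t).
$$
The last integral is finite, since $e^\psi$ grows at most polynomially and $B$ grows faster than every polynomial. Thus $H^0_{L^p}(M,L)\supset\C[t]$.
\end{proof}

This hypersurface has infinite degree, because it meets a complex line in an infinite discrete set. The right-hand side of \eqref{eq:main} is $0$ for $\gamma\le0$, and it is $\infty$ for $\gamma>0$ and $\delta=\infty$. The proof of Theorem \ref{th:main} is therefore complete.

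\section{Theta embeddings and $L^p$ plurigenera}

The remaining sharpness statements come from a single construction.

\begin{proposition}\label{prop:theta}
For every $\varepsilon>0$ there is an entire map $F:\C^n\to\C^{N-n}\setminus\{0\}$, for some $N$, whose graph $M=\{(t,F(t))\}$ satisfies
\begin{enumerate}
\item $\rho^2\asymp e^{|t|^2}$ and $\det(g_{j\bar k})\asymp(1+|t|^2)\,e^{n|t|^2}$ on $\C^n$;
\item $\mathrm{Ric}_g\ge_\as-(n+\varepsilon)\,\omega/\rho^2$ and $\mathrm{Scal}_g\ge_\as-(n(n-1)+\varepsilon)/\rho^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The torus $\C^n/\mathbb Z[i]^n$ carries a positive Hermitian line bundle whose pull-back to $\C^n$ is the trivial bundle with metric $e^{-\pi|t|^2}$. An orthonormal basis of holomorphic sections of its $l$-th power lifts to theta functions $\vartheta_1,\vartheta_2,\dots$. By Zelditch's expansion of the Bergman density \cite{Zelditch}, the periodic function $l^{-n}\sum_j|\vartheta_j|^2e^{-l\pi|t|^2}$ converges in $C^4$ to a positive constant as $l\to\infty$.

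Let $\sigma>0$ be small. Take $l$ large, and let $F(t)$ be a suitable constant multiple of $(\vartheta_j(t/\sqrt{l\pi}))_j$. Then $\log|F|^2-|t|^2$ has $C^4$ norm at most $\sigma$ on $\C^n$. Put
$$
U=\log\rho^2=\log|F|^2+\log\big(1+|t|^2/|F|^2\big).
$$
The last term and its derivatives of order at most $4$ tend to $0$ at infinity. So for large $|t|$, the function $U-|t|^2$ and its derivatives of order at most $4$ are bounded by $2\sigma$.

From now on $|t|$ is large. Let $(U^{\bar kj})$ be the inverse of $(U_{j\bar k})$, and let $Q=\sum U^{\bar kj}U_jU_{\bar k}$. Since $g_{j\bar k}=\rho^2(U_{j\bar k}+U_jU_{\bar k})$, we have $\ddbar U\le\omega/\rho^2$ and
\begin{equation}\label{eq:det}
\det(g_{j\bar k})=e^{nU}\det(U_{j\bar k})\,(1+Q),\qquad \rho^2\,\Box U=n-\frac Q{1+Q}.
\end{equation}
As $Q\asymp|t|^2$, this proves (1).

In the following estimates the constants depend only on $n$. The first and second derivatives of $Q$ are $O(\sigma|t|^2+|t|)$, so the second derivatives of $\log(1+Q)$ are $O(\sigma+|t|^{-1})$. Those of $\log\det(U_{j\bar k})$ are $O(\sigma)$. Since $U_{j\bar k}=\delta_{jk}+O(\sigma)$, \eqref{eq:det} yields
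$$
-\mathrm{Ric}_g\le_\as(n+C\sigma)\,\ddbar U .
$$
Now $\ddbar U\le\omega/\rho^2$ and $\rho^2\,\Box U\to n-1$. Hence (2) holds if $\sigma$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:form}(2)]
Take $M$ from Proposition \ref{prop:theta}. For $h=\rho^{-2\alpha}$ we have $\Theta_h=\alpha\,\ddbar\log\rho^2\le\alpha\,\omega/\rho^2$. If $p\alpha>2n$, then every polynomial $P(t)$ satisfies
\[
\int_M|P|_h^p\,dV\le C\int_{\C^n}|P|^p(1+|t|^2)\,e^{(n-p\alpha/2)|t|^2}d\lambda<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pluri}]
The curvature of $K_M^{\otimes m}$ is $-m\,\mathrm{Ric}_g$. So the two vanishing statements follow from Theorem \ref{th:main}(1) and Theorem \ref{th:form}(1), with $\alpha$ replaced by $m\alpha$.

Now take $M$ from Proposition \ref{prop:theta}. For a polynomial $P$, let $s=P(t)(dt_1\wedge\dots\wedge dt_n)^{\otimes m}$. Then
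$$
\int_M|s|^p\,dV=\int_{\C^n}|P|^p\det(g_{j\bar k})^{1-mp/2}\,d\lambda,
$$
which is finite if $mp>2$. Thus $P_{m,L^p}(M)=\infty$ whenever $mp>2$. On this manifold the two curvature hypotheses hold with $\alpha=n(n-1)+\varepsilon$ and $\alpha=n+\varepsilon$, respectively. Letting $\varepsilon\to0$ and $p\downarrow2/m$, we see that neither constant can be increased.
\end{proof}

In contrast with these manifolds, a transcendental manifold may have $L^2$ plurigenera which are all finite and not all zero. The next example shows this, and so answers \cite[Problem 3]{CX} in the negative.

\begin{example}
Let $M\subset\C^3$ be the graph of $z_1z_2+e^{z_1}$. The map $w=(z_1,z_2+e^{z_1})$ is an automorphism of $\C^2$ with Jacobian $1$, and $\det(g_{j\bar k})=1+|w|^2$. Hence $H^0_{L^2}(M,K_M^{\otimes m})$ is isomorphic to the space of entire functions $P(w)$ with
$$
\int_{\C^2}|P|^2(1+|w|^2)^{1-m}\,d\lambda<\infty .
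$$
These are the polynomials of degree at most $m-4$. So $P_{m,L^2}(M)=0$ for $m\le3$, and $P_{m,L^2}(M)=\binom{m-2}{2}$ for $m\ge4$.
\end{example}

\end{document}
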